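\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\mR}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\nn}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof for a class of inverse curvature flows]{A short proof of convergence for a class of inverse curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ding and Li on the flow of star-shaped hypersurfaces in $\mR^{n+1}$ with speed $u^\alpha\rho^\delta f^{-\beta}$. Here $u$ and $\rho$ are the support and radial functions and $f$ is a concave curvature function. For $\alpha\le0<\beta\le1-\alpha-\delta$, the flow is defined for all time and becomes round exponentially fast after rescaling. The speed bounds, the gradient bound and the decay of the gradient all come from one linear equation, whose solutions are supplied by the symmetries of the flow. The curvature bound comes from differentiating the logarithm of the speed and needs no case distinction. The same curvature bound also gives their companion theorem on finite-time blow-up of convex hypersurfaces.
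\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Huisken \cite{H} showed that mean curvature flow makes closed convex hypersurfaces round. For expanding flows convexity can be relaxed: Gerhardt \cite{G1} and Urbas \cite{U1} proved that star-shaped hypersurfaces moving with speed $1/f$ become round, for a wide class of concave curvature functions $f$. Powers $f^{-\beta}$ were treated by Gerhardt \cite{G3}. A weight $\rho^\delta$ was added by Hu, Mao, Tu and Wu \cite{HM}, and a weight $u^\alpha$ by Ding and Li \cite{DL1,DL2}.

In \cite{DL}, Ding and Li allowed both weights at once. For a closed hypersurface $M_0=X_0(M^n)\subset\mR^{n+1}$, $n\ge2$, they studied
\begin{equation}\label{flow}
\begin{cases}
\p_tX=V\nu,\qquad V=u^\alpha\rho^\delta f(\kappa)^{-\beta},\\
X(\cdot,0)=X_0,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal, $u=\langle X,\nu\rangle$, $\rho=|X|$, and $\kappa=(\kappa_1,\dots,\kappa_n)$ are the principal curvatures. Their hypotheses on $f$ are as follows.

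\begin{assumption}\label{ass}
The set $\Gamma\subset\mR^n$ is an open, convex, symmetric cone that contains $\Gamma_+=\{\kappa:\kappa_i>0\text{ for all }i\}$. The function $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric, concave and homogeneous of degree one, with $f>0$ and $f_i=\p f/\p\kappa_i>0$ in $\Gamma$, and $f=0$ on $\p\Gamma$.
\end{assumption}

We call a hypersurface \emph{admissible} if it is a smooth radial graph over $\mS^n$ with $\kappa\in\Gamma$ everywhere. Throughout,
\[
\one=(1,\dots,1),\qquad \eta=f(\one)^{-\beta},\qquad m=\alpha+\delta+\beta-1 .
\]
The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.2]{DL}}]\label{t1}
Let $\alpha\le0<\beta\le1-\alpha-\delta$, let $f$ satisfy Assumption \ref{ass}, and let $M_0$ be admissible. Then \eqref{flow} has a unique smooth solution $M_t$, $0\le t<\infty$, and every $M_t$ is admissible. Put
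\[
\varphi(t)=e^{\eta t}\ \text{ if }m=0,\qquad \varphi(t)=(1-m\eta t)^{-1/m}\ \text{ if }m<0 .
\]
Then $\varphi^{-1}M_t$ converges exponentially in $C^\infty$ to a sphere centered at the origin.
\end{theorem}

When $m>0$, spheres reach infinity in finite time. Convex solutions in this range were studied by Schn\"urer \cite{S}, Gerhardt \cite{G3} and Chen and Li \cite{CL}, among others. With two further lemmas, our argument also proves the result of Ding and Li for this range.

\begin{theorem}[{\cite[Theorem 1.3]{DL}}]\label{t2}
Let $\alpha,\delta\le0<\beta$ and $\alpha+\delta+\beta>1$, and let $f$ satisfy Assumption \ref{ass} with $\Gamma=\Gamma_+$. Let $M_0$ be smooth, closed and strictly convex, with the origin in its interior. Then \eqref{flow} has a unique smooth solution on a finite maximal interval $[0,T^*)$, and $\min_{M_t}\rho\to\infty$ as $t\to T^*$. Put
\[
\varphi(t)=\big(m\eta(T^*-t)\big)^{-1/m}.
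\]
Then $\varphi^{-1}M_t$ converges exponentially in $C^\infty$ to the unit sphere centered at the origin.
\end{theorem}

\noindent\textbf{Remark}: (i) As in \cite{DL}, the exponential rate refers to the time $\tau$ defined below. The statements in \cite{DL} write $f\in C^2(\Gamma)$, while its abstract takes $f$ smooth. Smoothness is what the $C^\infty$ conclusions rest on, there and here.

(ii) The anisotropic flows in the last part of \cite{DL} are not considered here.
\medskip

In all cases $\varphi'=\eta\varphi^{1+m}$, and $V$ has degree $1+m$ under dilations. Set
\[
\widetilde X=X/\varphi,\qquad \tau=\eta^{-1}\log\big(\varphi(t)/\varphi(0)\big)\in[0,\infty).
\]
Then $d\tau/dt=\varphi^m$ and $\p_\tau\widetilde X=\widetilde V\nu-\eta\widetilde X$. Dropping tildes and writing $t$ for $\tau$, we treat the original and the normalized flow together as
\begin{equation}\label{nflow}
\p_tX=V\nu-\eps X,\qquad \eps\in\{0,\eta\}.
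\end{equation}

As usual, we prove a priori estimates and then apply Krylov's theorem. The simplification is in the estimates, and it has two sources.

First, the equation for $\gamma=\log\rho$ is invariant under time translations and rotations. Hence $\p_t\gamma$ and the components of $z\wedge D\gamma$, $z\in\mS^n$, solve the same linear parabolic equation. For $m\le0$ the maximum principle for this equation bounds the speed and the gradient, and gives the exponential decay. We never compute its coefficients or commute derivatives on the sphere.

Second, we use the inequality $\nn^2V\ge V\nn^2\log V$. The logarithm separates the three factors of $V$, so no products of $\nn u$, $\nn\rho$ and $\nn f$ appear. In \cite[Lemma 3.6]{DL} these products are absorbed by weighted Cauchy--Schwarz inequalities, separately for $\alpha=0$ and $\alpha<0$. That proof then uses a refined inequality for the second derivatives of $f$, the ordering of the $f_i$, and two further cases according to the size of the smallest curvature. None of this is needed below, and one curvature lemma serves both theorems.

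Several ingredients are borrowed. The test function $\kappa_{\max}/u$ is used by Gerhardt \cite[Section 4]{G3} for $\alpha=\delta=0$, and Ding and Li themselves remark that their test function is more elaborate than Theorem \ref{t1} requires. Differentiating an equation along its symmetries is a classical device. A log-convexity hypothesis on the prescribed function appears, for another problem, in \cite{DL3}. For Theorem \ref{t2} we follow the plan of \cite{S,G3,DL}. There we write the reflection argument of Chow and Gulliver \cite{CG} as a two-point maximum principle (cf.\ \cite{A}), and bound the speed with a quotient of the type introduced by Tso \cite{T}.

Section 2 collects standard facts. Section 3 contains the two estimates from which Theorem \ref{t1} is deduced in Section 4. Sections 5 and 6 are needed only for Theorem \ref{t2}.

\section{Preliminary}

\subsection{The curvature function}
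Regarded as a function of a symmetric matrix with eigenvalues in $\Gamma$, $f$ is smooth and concave, and its derivative at a diagonal matrix is $\operatorname{diag}(f_1,\dots,f_n)$; see \cite{CNS,G2}. Homogeneity and concavity give
\[
\sum_if_i(\kappa)\kappa_i=f(\kappa),\qquad f(\kappa')\le\sum_if_i(\kappa)\kappa_i'\qquad(\kappa,\kappa'\in\Gamma).
\]
Taking $\kappa'=\one$ shows that $\sum_i f_i\ge f(\one)$. Taking $\kappa=\one$ shows that $\Gamma\subset\{\sum_i\kappa_i>0\}$. Since $f$ vanishes on $\p\Gamma$, it follows that
\begin{equation}\label{cpt}
\{\kappa\in\Gamma:\ \max_i\kappa_i\le C,\ f(\kappa)\ge1/C\}\quad\text{is a compact subset of }\Gamma .
\end{equation}

\subsection{Hypersurfaces in $\mR^{n+1}$}
Let $g$, $\nn$ and $h$ be the induced metric, its connection and the second fundamental form, and let $Y=X-u\nu$ be the tangential part of $X$. In an orthonormal frame of principal directions, the Gauss, Weingarten and Codazzi equations give the standard identities (no summation)
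\begin{gather}
\nn_i\rho^2=2Y_i,\qquad \nn_i\nn_i\rho^2=2(1-u\kappa_i),\label{rho}\\
\nn_i\nn_iu=\nn_Yh_{ii}+\kappa_i-u\kappa_i^2,\label{u}\\
\nn_1\nn_1h_{ii}=\nn_i\nn_ih_{11}+\kappa_1\kappa_i^2-\kappa_1^2\kappa_i.\label{simons}
\end{gather}
The last one is Simons' identity. Along \eqref{nflow} we have
\begin{equation}\label{evol}
\p_th^1_1=-\nn_1\nn_1V-V\kappa_1^2+\eps\kappa_1,\qquad \p_tu=V-\nn_YV-\eps u .
\end{equation}
These are the usual formulas for a normal variation \cite{G2}, with the terms in $\eps$ coming from the dilation.

\subsection{Graphs in $\mR^{n+1}$}
Let $\sigma$ and $D$ be the metric and connection of $\mS^n$. For the graph $\{\rho(z)z:z\in\mS^n\}$ put
\[
\gamma=\log\rho,\qquad\omega=\sqrt{1+|D\gamma|^2},\qquad \hat g=\sigma+d\gamma\otimes d\gamma,\qquad b=\hat g-D^2\gamma ,
\]
and let $\lambda=(\lambda_1,\dots,\lambda_n)$ be the eigenvalues of $b$ with respect to $\hat g$. Then $u=\rho/\omega$ and $\kappa=\lambda/(\rho\omega)$. Up to tangential diffeomorphisms, \eqref{nflow} is equivalent to
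\begin{equation}\label{scalar}
\p_t\gamma=Q-\eps,\qquad Q=\frac Vu=e^{m\gamma}\omega^{1+\beta-\alpha}f(\lambda)^{-\beta}.
\end{equation}

At a spatial maximum of $\gamma$ we have $\omega=1$ and all $\lambda_i\ge1$. At a spatial minimum, $\omega=1$ and all $\lambda_i\le1$. Hence the Lipschitz functions $\rho_{\max}(t)$ and $\rho_{\min}(t)$ satisfy, for almost every $t$,
\begin{equation}\label{ode}
(\log\rho_{\max})'\le\eta\rho_{\max}^m-\eps,\qquad(\log\rho_{\min})'\ge\eta\rho_{\min}^m-\eps .
\end{equation}

Since $\gamma$ itself enters $Q$ only through $e^{m\gamma}$, the linearization of $Q$ at a solution has the form
\[
\frac{d}{ds}\Big|_{s=0}Q[\gamma+sw]=Lw+mQw,\qquad L=A^{ij}D_iD_j+B^iD_i .
\]
The matrix $A=\p Q/\p(D^2\gamma)$ is positive definite because $\beta>0$ and $f_i>0$. We write $P=\p_t-L$.

\subsection{Parabolic regularity}
We use the following form of short-time existence and of the Krylov and Schauder estimates; see \cite[Section 5.5]{K} and \cite[Sections 2.5, 2.6]{G2}.

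\begin{theorem}\label{reg}
Let $\Phi$ be a smooth function on an open set $\mathcal U$ of $2$-jets of functions on $\mS^n$. Suppose that $\mathcal U$ and $\Phi$ are convex in the Hessian variable, and that the derivative of $\Phi$ in that variable is positive definite. For smooth initial data with $2$-jets in $\mathcal U$, the equation $\p_t\gamma=\Phi(z,\gamma,D\gamma,D^2\gamma)$ has a unique smooth solution on a maximal interval $[0,T)$. If the $2$-jets of this solution stay in a compact subset of $\mathcal U$, then $T=\infty$ and $\sup_t\|\gamma(\cdot,t)\|_{C^k}<\infty$ for every $k$.
\end{theorem}

This applies to \eqref{scalar} with $\mathcal U=\{\lambda\in\Gamma\}$, because $f(\lambda)$ is positive and concave in $D^2\gamma$, so that $f(\lambda)^{-\beta}$ is convex. From now on a \emph{solution} is a smooth admissible solution on its maximal interval $[0,T)$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $f,\alpha,\beta,\delta$, the initial data and the bounds assumed.

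\section{The a priori estimates with $\alpha+\delta+\beta\le1$}

We begin with the estimates that follow from symmetry.

\begin{lemma}\label{first}
Let $m\le0<\beta$, and let $\gamma$ be a solution of \eqref{scalar} with $\eps=\eta$. Then
\[
|\gamma|+|D\gamma|+Q+Q^{-1}\le C .
\]
If $A^{ij}\ge\theta\sigma^{ij}$ for a constant $\theta>0$, then $|D\gamma|\le Ce^{-(n-1)\theta t}$.
\end{lemma}

\begin{proof}
By \eqref{ode}, $\rho_{\max}$ cannot increase while it exceeds $1$, and $\rho_{\min}$ cannot decrease while it is below $1$. This bounds $|\gamma|$.

Equation \eqref{scalar} is invariant under time translations and under rotations of $\mS^n$. Differentiating along these symmetries shows that
\begin{equation}\label{jacobi}
Pw=mQw
\end{equation}
for $w=\p_t\gamma$, and for $w=K\gamma$ whenever $K$ is a Killing field of $\mS^n$. Since $mQ\le0$, the maximum principle keeps $\p_t\gamma=Q-\eta$ in the smallest interval containing $0$ and its initial values. Thus
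\[
\min\{\eta,\min Q(\cdot,0)\}\le Q\le\max\{\eta,\max Q(\cdot,0)\}.
\]

Next let $J=z\wedge D\gamma$, a function on $\mS^n$ with values in $\Lambda^2\mR^{n+1}$. Its components are $(z_p\p_q-z_q\p_p)\gamma$, so each of them solves \eqref{jacobi}. Also $|J|=|D\gamma|$. In an orthonormal frame $e_i$ on $\mS^n$,
\[
D_iJ=e_i\wedge D\gamma+z\wedge D_iD\gamma ,
\]
and the two terms are orthogonal. Hence $\sum_i|D_iJ|^2\ge\sum_i|e_i\wedge D\gamma|^2=(n-1)|J|^2$. If $A^{ij}\ge\theta\sigma^{ij}$ with $\theta\ge0$, we obtain
\[
P|J|^2=2mQ|J|^2-2A^{ij}\langle D_iJ,D_jJ\rangle\le-2(n-1)\theta|J|^2 .
\]
The maximum principle gives the gradient bound for $\theta=0$ and the decay for $\theta>0$.
\end{proof}

We turn to the curvature estimate, in which $m$ and $\delta$ may have either sign.

\begin{lemma}\label{curv}
Let $\alpha\le0<\beta$. If a solution of \eqref{nflow} satisfies $|\gamma|+|D\gamma|+\eps/Q\le C_0$, then $\kappa_i\le C$ for all $i$.
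\end{lemma}

\begin{proof}
By hypothesis $c\le u\le C$. Fix $T'<T$ and let $\mu>0$ be the maximum of $\kappa_{\max}/u$ on $M\times[0,T']$. It suffices to bound $\mu$, and we may assume that it is attained at a positive time. At that point choose a principal frame with $\kappa_1=\mu u$.

The tensor $\mu ug-h$ is nonnegative on $M\times[0,T']$, and $e_1$ is a null vector. Extend $e_1$ by parallel transport along the geodesics from the point, and keep it constant in time. The function $(\mu ug-h)(e_1,e_1)$ then has a minimum at the point, so
\begin{equation}\label{max}
\nn h_{11}=\mu\nn u,\qquad\nn_i\nn_ih_{11}\le\mu\nn_i\nn_iu,\qquad\p_th_1^1\ge\mu\,\p_tu .
\end{equation}

Put $a_i=\beta f_i/f>0$, so that $\sum_ia_i\kappa_i=\beta$. We have $\log V=\alpha\log u+\delta\log\rho-\beta\log f$, and both $\alpha\log u$ and $-\beta\log f$ are convex, as functions of $u$ and of $h$ respectively. Therefore
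\begin{equation}\label{log}
\frac{\nn_1\nn_1V}{V}\ge\nn_1\nn_1\log V\ge\alpha\frac{\nn_1\nn_1u}{u}+\delta\,\nn_1\nn_1\log\rho-\sum_ia_i\nn_1\nn_1h_{ii}.
\end{equation}
We evaluate the three terms on the right. By \eqref{u} and \eqref{max},
\[
\frac{\nn_1\nn_1u}{u}=\mu(\nn_Y\log u+1)-\kappa_1^2 .
\]
By \eqref{rho}, $\nn_Y\log\rho=1-u^2/\rho^2$, and so
\[
\nn_1\nn_1\log\rho=\mu(\nn_Y\log\rho-1)+\frac{\rho^2-2Y_1^2}{\rho^4},
\]
where the last term is at most $\rho^{-2}$ in absolute value. By \eqref{simons}, \eqref{max} and \eqref{u},
\begin{align*}
\sum_ia_i\nn_1\nn_1h_{ii}&\le\sum_ia_i\big(\mu\nn_i\nn_iu+\kappa_1\kappa_i^2\big)-\beta\kappa_1^2\\
&=\beta\mu(\nn_Y\log f+1)-\beta\kappa_1^2 .
\end{align*}
The terms $a_i\kappa_i^2$ have cancelled because $\mu u=\kappa_1$. In \eqref{log} the three derivatives along $Y$ add up to that of $\log V$:
\[
\frac{\nn_1\nn_1V}{V}\ge\mu\nn_Y\log V+(\beta-\alpha)\kappa_1^2-(\beta+\delta-\alpha)\mu-\frac{|\delta|}{\rho^2}.
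\]
Combining this with \eqref{evol} and the last inequality in \eqref{max}, we get
\begin{align*}
0&\le\p_th_1^1-\mu\,\p_tu=-\nn_1\nn_1V+\mu\nn_YV-V\kappa_1^2-\mu V+2\eps\kappa_1\\
&\le V\Big(-(1+\beta-\alpha)\kappa_1^2+(\beta+\delta-\alpha-1)\mu+\frac{|\delta|}{\rho^2}\Big)+2\eps\kappa_1 .
\end{align*}
Multiply by $u^2/V$, use $u\le\rho$, and set $y=u\kappa_1=\mu u^2$. Then
\[
(1+\beta-\alpha)y^2\le\Big(\beta+\delta-\alpha-1+\frac{2\eps}{Q}\Big)y+|\delta| .
\]
Since $1+\beta-\alpha>0$, this bounds $y$, and hence $\mu$.
\end{proof}

\begin{corollary}\label{cor}
Let $\alpha\le0<\beta$, and suppose that a solution satisfies
\[
|\gamma|+|D\gamma|+Q+\eps/Q\le C_0 .
\]
Then $T=\infty$, every $C^k$ norm of $\gamma(\cdot,t)$ is bounded in $t$, and $A^{ij}\ge\theta\sigma^{ij}$ for some $\theta>0$. If moreover $|\gamma-\gamma_\infty|\le Ce^{-ct}$ for a constant $\gamma_\infty$, then $\gamma\to\gamma_\infty$ exponentially in every $C^k$.
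\end{corollary}

\begin{proof}
Lemma \ref{curv} bounds $\lambda$ from above, and the bound on $Q$ gives $f(\lambda)\ge c$. By \eqref{cpt}, $\lambda$ stays in a compact subset of $\Gamma$. As $D^2\gamma=\hat g-b$, the $2$-jets of $\gamma$ stay in a compact subset of $\mathcal U$. This gives $\theta$, and Theorem \ref{reg} applies. The last claim follows from the interpolation inequality $\|w\|_{C^k}^2\le C_k\|w\|_{C^0}\|w\|_{C^{2k}}$ with $w=\gamma-\gamma_\infty$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Here $m\le0$ and $\varphi(0)=1$. By Lemma \ref{first} and Corollary \ref{cor}, the normalized flow starting from $M_0$ exists for all time and is uniformly parabolic. Undoing the normalization gives the solution of \eqref{flow} on $[0,\infty)$, which is unique by Theorem \ref{reg}. By Corollary \ref{cor}, it remains to show that the normalized $\gamma$ converges exponentially to a constant in $C^0$.

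If $m<0$, then \eqref{ode} reads
\[
(\rho_{\max}^{-m})'\le m\eta(\rho_{\max}^{-m}-1),\qquad(\rho_{\min}^{-m})'\ge m\eta(\rho_{\min}^{-m}-1).
\]
Hence $|\rho^{-m}-1|\le Ce^{m\eta t}$, and $\gamma\to0$ exponentially.

If $m=0$, then \eqref{ode} says that the intervals $[\min\gamma(\cdot,t),\max\gamma(\cdot,t)]$ are nested. By Lemma \ref{first} their lengths are at most $\pi\max|D\gamma|\le Ce^{-(n-1)\theta t}$. Since $n\ge2$, they shrink exponentially to a point $\gamma_\infty$. \qed

\section{The a priori estimates with $\alpha+\delta+\beta>1$}

In this section the hypotheses of Theorem \ref{t2} are in force. Since $\Gamma=\Gamma_+$, solutions are strictly convex. We need replacements for the bounds of Lemma \ref{first}.

\begin{lemma}\label{osc}
Let $\Lambda=\max_{M_0}\rho$. Along \eqref{flow},
\[
\rho_{\max}-\rho_{\min}\le2\Lambda,\qquad \omega\le\rho_{\max}/\rho_{\min}\le C .
\]
\end{lemma}

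\begin{proof}
Let $s(x,t)$ be the support function of $M_t$ as a function of the normal $x\in\mS^n$. The principal radii $r_1\le\dots\le r_n$ are the eigenvalues of $D^2s+s\sigma$, and (see \cite{U2})
\[
\p_ts=s^\alpha(s^2+|Ds|^2)^{\delta/2}G(r),\qquad G(r)=f(1/r_1,\dots,1/r_n)^{-\beta}.
\]
The function $G$ is smooth and increasing in each variable. Define
\[
Z(t)=\max_{x,y\in\mS^n}\big(s(x,t)-s(y,t)-\Lambda|x-y|\big)\ge0 .
\]
Then $Z(0)=0$, because $s(\cdot,0)$ is a supremum of $\Lambda$-Lipschitz linear functions.

Suppose that $Z(t)>0$ is attained at $(x,y)$. Then $x\ne y$ and $s(x)>s(y)$. Put $a=(x-y)/|x-y|$. The first derivative test shows that $Ds(x)$ and $Ds(y)$ are the tangential parts of $\Lambda a$ at $x$ and $y$. As $\langle a,x\rangle=-\langle a,y\rangle$, they have the same length. Since $\alpha,\delta\le0$, the factor $s^\alpha(s^2+|Ds|^2)^{\delta/2}$ is therefore no larger at $x$ than at $y$.

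Let $R$ be the reflection in $a^\perp$. Then $Rx=y$, and $|z-Rz|=2\langle a,z\rangle$ for $z$ near $x$. So $s(z)-s(Rz)-2\Lambda\langle a,z\rangle$ has a local maximum at $x$, with value $Z$. The operator $D^2+\sigma$ commutes with $R$ and annihilates linear functions, whence $r_i(x)\le r_i(y)+Z$ for all $i$.

On $[0,T']$, $T'<T$, the radii lie in a compact subset of $\Gamma_+$ and $Z$ is bounded. The last two paragraphs therefore give $\p_ts(x)-\p_ts(y)\le C(T')Z$. Thus the Lipschitz function $Z$ satisfies $Z'\le C(T')Z$ almost everywhere, and $Z\equiv0$.

The first assertion follows, since $\max s=\rho_{\max}$ and $\min s=\rho_{\min}$. For the second, note that $\omega=\rho/u\le\rho_{\max}/\rho_{\min}$ and that $\rho_{\min}$ increases in time.
\end{proof}

\begin{lemma}\label{speed}
If a solution of \eqref{scalar} satisfies $|\gamma|+|D\gamma|\le C_0$, then $Q+\eps/Q\le C$.
\end{lemma}

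\begin{proof}
We first estimate $L\rho$. When $\gamma$ is varied in the direction $w=\rho=e^\gamma$, we have
\[
\dot\omega\ge0,\qquad\dot{\hat g}=2\rho\,d\gamma\otimes d\gamma\ge0,\qquad\dot b=\rho(b-\sigma).
\]
Take a $\hat g$-orthonormal eigenframe of $b$. Since $\lambda_i>0$ and $\sigma\ge\omega^{-2}\hat g$, the variation of $f=f(\lambda)$ is
\[
\dot f=\sum_if_i\big(\dot b_{ii}-\lambda_i\dot{\hat g}_{ii}\big)\le\rho\big(f-\omega^{-2}f(\one)\big).
\]
As $1+\beta-\alpha>0$, we have $L\rho\ge-\beta Q\dot f/f$. Together with \eqref{scalar} and \eqref{jacobi}, this gives
\begin{equation}\label{P}
\frac{P\rho}{\rho}\le Q\Big(1+\beta-\frac{\beta f(\one)}{\omega^2f(\lambda)}\Big)-\eps,\qquad\frac{PQ}{Q}=m(Q-\eps).
\end{equation}
If $v,w>0$ and the maximum of $w/v$ over $\mS^n\times[0,T']$ is attained at a positive time, then $Pw/w\ge Pv/v$ at that point. We apply this twice.

Take $w=Q$ and $v=\rho_*-\rho$, where $\rho_*=2e^{C_0}$. At such a maximum, \eqref{P} yields
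\[
\frac{\beta f(\one)}{\omega^2f(\lambda)}\le1+\beta+\frac{m(\rho_*-\rho)}{\rho}.
\]
So $f(\lambda)\ge c$ and $Q\le C$ at that point. Hence $Q\le C$ everywhere.

Now take $w=\rho^{m+1}$ and $v=Q$. Since $m+1\ge1$, we have $Pw/w\le(m+1)P\rho/\rho$. At such a maximum, \eqref{P} yields
\[
m(Q-\eps)\le(m+1)\big((1+\beta)Q-\eps\big),\qquad\text{that is,}\qquad\eps/Q\le1+(m+1)\beta .
\]
Hence $\eps/Q\le C$ everywhere.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Let $[0,T^*)$ be the maximal interval of the unique solution of \eqref{flow}. With $\eps=0$ and $m>0$, \eqref{ode} becomes
\begin{equation}\label{ode2}
(\rho_{\min}^{-m})'\le-m\eta\le(\rho_{\max}^{-m})' .
\end{equation}
The first inequality shows that $T^*<\infty$. If $\rho$ were bounded, Lemmas \ref{osc} and \ref{speed} and Corollary \ref{cor} would give $T^*=\infty$. As $\rho$ increases in time, we conclude that $\rho_{\max}\to\infty$ as $t\to T^*$. By Lemma \ref{osc}, also $\rho_{\min}\to\infty$.

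Integrating \eqref{ode2} from $t$ to $T^*$ now gives $\rho_{\min}\le\varphi\le\rho_{\max}$. By Lemma \ref{osc}, the normalized solution satisfies
\[
c\le\widetilde\rho\le C,\qquad\widetilde\omega=\omega\le C,\qquad|\widetilde\rho-1|\le\frac{2\Lambda}{\varphi}=\frac{2\Lambda}{\varphi(0)}\,e^{-\eta\tau}.
\]
Lemma \ref{speed} and Corollary \ref{cor}, this time with $\eps=\eta$, show that $\widetilde\rho\to1$ exponentially in every $C^k$. \qed

\end{document}
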